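# Short proofs of the Remez inequality and the extension theorem on Ahlfors regular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of A. Brudnyi and Yu. Brudnyi [1]. Their strong Remez inequality follows from one-variable factorization, equivalence of norms in finite dimensions, and Fubini's theorem. The same argument treats real polynomials and gives their weak Remez inequality. Their extension theorem for Morrey–Campanato spaces then follows from one derivative estimate for a weighted least-squares fit.

## 1. Statements and background

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, let $\kappa=\dim_{\mathbb R}\mathbb K$, and put
$$s=\kappa(n-1)+\alpha,\qquad 0<\alpha\le\kappa .$$
Write $\mathcal P_k$ for the polynomials in $\mathbb K[x_1,\dots,x_n]$ of degree at most $k$, and $\|p\|_E=\sup_E|p|$. The open Euclidean ball is $B(x,r)$, and $\mathcal H^s$ is Hausdorff measure. We consider sets $X\subset\mathbb K^n$ such that
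$$\mathcal H^s(X\cap B(x,r))\le ar^s\qquad(x\in X,\ 0<r\le\operatorname{diam}X).\tag{1}$$
Such a set is an *$s$-set* if these measures are also at least $br^s$, for some $b>0$.

### The Remez inequality

**Theorem A.** *Let $X$ satisfy (1), let $B$ be a ball of radius $R$, and let $0\ne p\in\mathcal P_k$ with $k\ge1$. There is a constant $C=C(n,k)$ such that, for all $\varepsilon>0$,*
$$\mathcal H^s\{y\in X\cap B:\ |p(y)|\le\varepsilon\|p\|_B\}\le CaR^s\varepsilon^{\alpha/k}.\tag{2}$$
*Consequently, if $E\subset X\cap B$ and $\mathcal H^s(E)>0$, then*
$$\|p\|_B\le L^{k/\alpha}\|p\|_E,\qquad L=\frac{CaR^s}{\mathcal H^s(E)}.\tag{3}$$

Taking $\varepsilon=1$ shows that $L\ge1$. For $\mathbb K=\mathbb C$ we have $2n/s\ge1$, so we may replace $L$ by $L^{2n/s}$ in (3). This gives
$$\|p\|_B\le\left(\frac{c_1\,\mathcal H^{2n}(B)}{\mathcal H^s(E)^{2n/s}}\right)^{c_2k}\|p\|_E,\qquad c_1=c_1(a,n,k,\alpha),\quad c_2=\frac1\alpha,$$
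which is [1, Theorem 2.1]. Its corollaries and the weak inequality [1, Theorem 2.6] are derived in Section 3.

### The extension theorem

Now let $X\subset\mathbb R^n$ be a measurable $s$-set of positive measure, with $n-1<s\le n$, and put $\mu=\mathcal H^s|_X$. Let $k\ge1$ and $1\le q\le\infty$. Let $\omega:(0,\infty)\to(0,\infty)$ be a *quasipower $k$-majorant*: $\omega$ is nondecreasing, $\omega(0+)=0$, $\omega(t)/t^k$ is nonincreasing, and
$$\int_0^t\frac{\omega(u)}u\,du\le C_\omega\,\omega(t).$$

The Morrey–Campanato space $\dot C^{k,\omega}_q(X)$ is defined by the seminorm
$$|f|_{\dot C}=\sup_Q\frac1{\omega(r_Q)}\inf_{P\in\mathcal P_{k-1}}\left(\frac1{\mu(Q)}\int_Q|f-P|^q\,d\mu\right)^{1/q}.$$
Here $Q$ ranges over closed cubes centred on $X$ with half-side $r_Q\le4\operatorname{diam}X$. The Lipschitz space $\dot\Lambda^{k,\omega}(\mathbb R^n)$ consists of the locally bounded functions $F$ with
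$$|F|_{\dot\Lambda}=\sup_{x,\ h\neq0}\frac{|\Delta_h^kF(x)|}{\omega(|h|)}<\infty .$$

**Theorem B** ([1, Theorem 2.11]). *There is a bounded linear operator $T:\dot C_q^{k,\omega}(X)\to\dot\Lambda^{k,\omega}(\mathbb R^n)$ with $Tf=f$ $\mu$-almost everywhere. Moreover, $\dot C_q^{k,\omega}(X)$ is isomorphic to the trace space $\dot\Lambda^{k,\omega}(\mathbb R^n)|_X$.*

### Earlier proofs

In [1], the complex Remez inequality rests on the uniform Ahlfors regularity of algebraic varieties, the Cartan–Gorin covering lemma, and the minimum modulus theorem. The weak real inequality is proved separately by compactness. The strong real inequality is left open for $n>2$.

The shortest earlier route to the complex case that I know is Zeriahi's method [15]. It uses the Poisson–Jensen formula in $\mathbb C^n$, Lelong's formula for projective masses, and a Vitali covering. The strong real inequality follows from Yomdin's theorem [14], which combines Vitushkin's entropy bounds with the Brudnyi–Ganzburg inequality. A. Brudnyi [2] proved strong inequalities for analytic functions on fractal sets. Recent related inequalities use capacity slicing (Chen and Huang [5]) or monotonicity formulas for positive closed currents (Xie [13]).

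Theorem B is deduced in [1] from the Brudnyi–Shvartsman trace theorem for arbitrary closed sets [4]. The deduction uses Kadets–Snobar projections, chains of local polynomials, and a Marchaud-type inequality on $X$. Direct proofs of related extension theorems [7, 8, 11] glue local polynomials over a Whitney decomposition.

### What is new

The contribution is the two proofs.

* For Theorem A, we test whether $p$ is nearly constant on a small ball by taking differences in a *fixed finite set of directions*. Each test is a one-variable problem. The argument works at a single scale and needs no potential theory, geometry of varieties, Cartan lemma, or earlier Remez inequality.
* For Theorem B, the extension is a least-squares fit to $f$ at a scale comparable to the distance from $X$. The argument needs no prior extension theorem, Whitney cubes, or chains of polynomials.

As in [1], our constants depend on $k$. Zeriahi's method gives more in this respect, since it makes $c_1$ independent of the degree.

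Several ingredients are classical. The principle that a polynomial varies slowly away from its complex zeros appears in [6, §11.1]. Moving least squares is the method of [9], regularized distances are treated in [12, Ch. VI], and local $L^2$ projections on $s$-sets are used in [7].

## 2. Proof of Theorem A

In this section constants depend only on $n$ and $k$.

**Lemma.** *For every $p\in\mathcal P_k$ and $\delta>0$ there is an open set $N\subset B(0,2)$ with $\operatorname{vol}N\le C\delta^\kappa$ such that*
$$|p(y)-p(x)|\le\tfrac12|p(x)|\qquad\text{for } x\in B(0,2)\setminus N,\ \ y\in B(x,\delta).$$

*Proof.* No nonzero element of $\mathcal P_k$ vanishes on the grid $V=\{1,\dots,k+1\}^n$. By equivalence of norms, there is $\eta>0$ such that
$$2\eta\,\|g\|_{B(0,1)}\le\|g\|_V\qquad(g\in\mathcal P_k).$$
Put $N=\bigcup_{v\in V}N_v$, where
$$N_v=\{x\in B(0,2):\ |p(x+\delta v)-p(x)|>\eta|p(x)|\}.$$
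For $x\in B(0,2)\setminus N$, the asserted inequality follows on taking $g(z)=p(x+\delta z)-p(x)$.

To bound $\operatorname{vol}N_v$, choose $M>0$ with $(1+1/M)^k-1\le\eta$, and consider a line $x=x_0+tv$, $t\in\mathbb K$. If $p$ vanishes identically on it, the line misses $N_v$. Otherwise $t\mapsto p(x_0+tv)$ has at most $k$ complex roots $t_j$, counted with multiplicity. When $|t-t_j|\ge M\delta$ for all $j$,
$$\left|\frac{p(x+\delta v)}{p(x)}-1\right|=\left|\prod_j\Big(1+\frac{\delta}{t-t_j}\Big)-1\right|\le\Big(1+\frac1M\Big)^k-1\le\eta .$$
Thus on each line parallel to $v$, the set $N_v$ is covered by $k$ discs (intervals if $\mathbb K=\mathbb R$) of radius $M|v|\delta$. Fubini's theorem gives $\operatorname{vol}N_v\le C\delta^\kappa$. ∎

*Proof of Theorem A.* By translation and dilation, assume that $B$ is the unit ball. We record two routine bounds. First, (1) extends to all centres and radii:
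$$\mathcal H^s(X\cap B(x,r))\le Car^s.\tag{4}$$
Indeed, a subset of $X$ of diameter $t>0$ is covered by at most $3^{\kappa n}$ balls of radius $t$ centred in it, as one sees from a maximal $t$-separated subset. Second, for some $C_0\ge1$,
$$\|p\|_B\le C_0\,\delta^{-k}\|p\|_{B(x,\delta)}\qquad(|x|<2,\ 0<\delta\le1).\tag{5}$$
This holds because the coefficients of $z\mapsto p(x+\delta z)$ are bounded by $C\|p\|_{B(x,\delta)}$, and points of $B$ have $|z|\le3/\delta$.

Let $S$ be the set in (2), and put $\delta=(4C_0\varepsilon)^{1/k}$. It suffices to show that $\mathcal H^s(S)\le Ca\delta^\alpha$. For $\delta>1$ this follows from (4). So let $\delta\le1$, and take $N$ from the Lemma.

We claim that $B(y,\delta)\subset N$ for every $y\in S$. If some $x\in B(y,\delta)$ were outside $N$, the Lemma would give
$$\|p\|_{B(x,\delta)}\le\tfrac32|p(x)|\le3|p(y)|\le3\varepsilon\|p\|_B .$$
Then (5) would give $\|p\|_B\le\frac34\|p\|_B$, which is impossible.

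Now apply Fubini's theorem to Lebesgue measure and the finite Borel measure $\mathcal H^s(S\cap\cdot\,)$. By the claim, (4), and the Lemma,
$$\operatorname{vol}B(0,\delta)\cdot\mathcal H^s(S)=\int_N\mathcal H^s(S\cap B(x,\delta))\,dx\le Ca\,\delta^{s+\kappa}.$$
Since $s+\kappa-\kappa n=\alpha$, this proves (2). Letting $\varepsilon$ decrease to $\|p\|_E/\|p\|_B$ gives (3). ∎

## 3. The weak inequality and the corollaries

Let $E$ and $L$ be as in (3), and take $\varepsilon=(2L)^{-k/\alpha}$ in (2). Then $|p|>\varepsilon\|p\|_B$ on at least half of $E$. Hence, for $0<q\le\infty$,
$$\|p\|_B\le2^{1/q}(2L)^{k/\alpha}\left(\frac1{\mathcal H^s(E)}\int_E|p|^q\,d\mathcal H^s\right)^{1/q}.\tag{6}$$

Suppose $E=X$ lies in a bounded open set $W\subset\mathbb R^n$, and choose $B\supset W$. The left side of (6) dominates every normalized $L^r(W)$ norm of $p$, for $0<r\le\infty$. The constant increases as $\mathcal H^s(E)$ decreases. This is [1, Theorem 2.6].

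Suppose next that $X$ is an $s$-set and $B$ is centred on $X$. We may assume $R\le2\operatorname{diam}X$ without changing $X\cap B$, and then $R^s\le2^s\mathcal H^s(X\cap B)/b$. So (3) and (6) give the relative Remez and reverse Hölder inequalities [1, Corollaries 2.2 and 2.4].

Finally, integrating (2) against $d\varepsilon/\varepsilon$ over $(0,1)$ bounds the mean of $\log(\|p\|_B/|p|)\ge0$ on $X\cap B$, uniformly over these balls. Thus $\log|p|\in BMO(X,\mathcal H^s)$, which is [1, Corollary 2.3].

## 4. Proof of Theorem B

Constants may now depend on $n,k,s,a,b$ and $C_\omega$. Put $d(x)=\operatorname{dist}(x,X)$. The construction is linear in $f$, so we may assume $|f|_{\dot C}\le1$.

### Step 1. The least-squares fit

Fix $\varphi\in C_c^\infty(B(0,3))$ with $\varphi\ge0$ and $\varphi=1$ on $B(0,2)$. For $t>d(x)$ define
$$Uf(x,t)=P_{x,t}(x),$$
where $P_{x,t}\in\mathcal P_{k-1}$ is determined by
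$$\int(f-P_{x,t})(y)\,g(y)\,\varphi\Big(\frac{y-x}t\Big)\,d\mu(y)=0\qquad\text{for all }g\in\mathcal P_{k-1}.\tag{7}$$

To solve (7), let $w(z)$ be the column of monomials of degree less than $k$, and write $z=(y-x)/t$. Put
$$G(x,t)=\int w(z)w(z)^{\mathsf T}\varphi(z)\,d\mu(y).$$
This matrix is positive definite, because $\mu(B(x,2t))>0$ and, by (2), a nonzero polynomial vanishes only on a $\mu$-null set. Therefore
$$Uf(x,t)=\int K(x,t,y)f(y)\,d\mu(y),\qquad K=w(0)^{\mathsf T}G(x,t)^{-1}w(z)\varphi(z).$$
In particular, $Uf$ is smooth on $\{t>d(x)\}$ and linear in $f$, and $UP(x,t)=P(x)$ for $P\in\mathcal P_{k-1}$.

**Claim.** *For derivatives of total order $\ell=|\beta|+j\le k$,*
$$|\partial_x^\beta\partial_t^jUf(x,t)|\le C\,\omega(t)\,t^{-\ell}\qquad\text{if } j\ge1\text{ or }|\beta|=k.\tag{8}$$

*Proof.* These derivatives annihilate $UP$ for every $P\in\mathcal P_{k-1}$. Choose $x_0\in X$ with $|x-x_0|<t$.

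If $t>\operatorname{diam}X$, then $X\subset B(x,2t)$, so the weight in (7) equals $1$ on $X$. On this open region $P_{x,t}$ is therefore one fixed polynomial, and the left side of (8) vanishes.

Suppose $t\le\operatorname{diam}X$. Apply (6) with exponent $2$, $B=B(x,2t)$ and $E=X\cap B(x_0,t)$. Since $\mu(E)\ge bt^s$, every vector $\xi$ satisfies
$$\xi^{\mathsf T}G\xi\ge\int_E|\xi^{\mathsf T}w(z)|^2\,d\mu(y)\ge c\,t^s\sup_{|z|<2}|\xi^{\mathsf T}w(z)|^2\ge c't^s|\xi|^2 .$$
Thus $\|G^{-1}\|\le Ct^{-s}$.

Differentiating a $C_c^\infty(B(0,3))$ function of $z$ with respect to $x_i$ or $t$ gives $t^{-1}$ times another such function. By (4), the derivatives of $G$ of order $\ell$ are therefore $O(t^{s-\ell})$. The identity $\partial G^{-1}=-G^{-1}(\partial G)G^{-1}$ and the product rule now give, for all orders $0\le\ell\le k$,
$$|\partial_x^\beta\partial_t^jK(x,t,y)|\le Ct^{-s-\ell}\,\mathbf 1_{B(x,3t)}(y).\tag{9}$$

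The ball $B(x,3t)$ lies in the cube with centre $x_0$ and half-side $4t\le4\operatorname{diam}X$. By the definition of $|f|_{\dot C}$ and Hölder's inequality, some $P\in\mathcal P_{k-1}$ satisfies
$$\int_{B(x,3t)}|f-P|\,d\mu\le Ct^s\omega(4t)\le C4^kt^s\omega(t).$$
Keeping $P$ fixed, replace $f$ by $f-P$ on the left of (8) and apply (9). ∎

### Step 2. The choice of scale

For $i\in\mathbb Z$, let $\psi_i$ be the convolution of the indicator of $\{d>\frac34\,2^i\}$ with a standard mollifier of radius $2^{i-2}$. Then $0\le\psi_i\le1$, and
$$\psi_i=0\ \text{ where } d\le2^{i-1},\qquad\psi_i=1\ \text{ where }d\ge2^i,\qquad|\partial^\gamma\psi_i|\le C_\gamma2^{-i|\gamma|}.$$
Put $\rho=\sum_{i\in\mathbb Z}2^i\psi_i$. It vanishes on $\overline X$. Where $2^{i-1}\le d<2^i$, it equals $2^i(1+\psi_i)$, which exceeds $d$. Hence, for $m\in\mathbb Z$,
$$\rho_m:=\max(\rho,2^m)=2^m+\sum_{i\ge m}2^i\psi_i .$$
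The last sum is locally finite, so $\rho_m$ is smooth on $\mathbb R^n$. Also $\rho_m>d$ everywhere.

For $i\ge m$, the derivatives of $\psi_i$ are supported in $\{2^{i-1}\le d\le2^i\}$, where $2^i\le\rho_m\le2^{i+1}$. Therefore
$$|\partial^\gamma\rho_m|\le C\rho_m^{1-|\gamma|}\qquad(1\le|\gamma|\le k).\tag{10}$$

### Step 3. The extension

Define smooth functions on $\mathbb R^n$ by
$$F_m(x)=Uf(x,\rho_m(x)).$$
By the chain rule, a derivative of $F_m$ of order $k$ is a sum of boundedly many terms
$$(\partial_x^\beta\partial_t^jUf)(x,\rho_m)\;\partial^{\gamma_1}\rho_m\cdots\partial^{\gamma_j}\rho_m,\qquad|\beta|+|\gamma_1|+\dots+|\gamma_j|=k,\quad|\gamma_i|\ge1 .$$
In each term, $j\ge1$ or $|\beta|=k$. So (8), (10), and the monotonicity of $\omega(t)/t^k$ give
$$|\nabla^kF_m|\le C\,\omega(\rho_m)\rho_m^{-k}\le C\,\omega(2^m)2^{-mk}.\tag{11}$$

If $l<m$, then at each point either $\rho_l=\rho_m$ or $d<\rho_l<\rho_m=2^m$. Integrating the bound (8) for $\partial_tUf$ gives
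$$|F_m-F_l|\le C\int_0^{2^m}\frac{\omega(t)}t\,dt\le C\,\omega(2^m).\tag{12}$$
Thus $F_m$ converges uniformly, as $m\to-\infty$, to a continuous function $Tf$ that depends linearly on $f$.

Given $h\ne0$, choose $m$ with $2^m\le|h|<2^{m+1}$. By (11) and (12),
$$|\Delta_h^kTf|\le2^k\|Tf-F_m\|_\infty+C|h|^k\|\nabla^kF_m\|_\infty\le C\,\omega(|h|).$$
So $T$ is bounded.

For $x\in X$ we have $F_m(x)=Uf(x,2^m)$. Since $U$ reproduces constants, (9) with $\ell=0$ gives, for small $t$,
$$|Uf(x,t)-f(x)|\le Ct^{-s}\int_{B(x,3t)}|f(y)-f(x)|\,d\mu(y).$$
By (4) and the Lebesgue differentiation theorem for the Radon measure $\mu$, the right side tends to $0$ as $t\to0$ for $\mu$-almost every $x$. Hence $Tf=f$ $\mu$-almost everywhere.

### Step 4. The trace space

It remains to note that restriction to $X$ is bounded. This direction uses two classical facts that do not involve $X$.

* A locally bounded $F$ with $\sup_x|\Delta_h^kF(x)|\to0$ as $h\to0$ is continuous. This follows from Marchaud's inequality [10].
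* Whitney's inequality [3] states that, for $F$ continuous on a closed cube $Q$,
$$\inf_{P\in\mathcal P_{k-1}}\|F-P\|_Q\le C(n,k)\sup\{|\Delta_h^kF(x)|:\ x,\ x+kh\in Q\}.$$

For $F\in\dot\Lambda^{k,\omega}(\mathbb R^n)$, the right side is at most $C\omega(r_Q)|F|_{\dot\Lambda}$. Therefore $\big|F|_X\big|_{\dot C}\le C|F|_{\dot\Lambda}$.

Continuous functions that agree $\mu$-almost everywhere agree on $X$, because every ball centred on $X$ has positive measure. So $f\mapsto(Tf)|_X$ is an isomorphism of $\dot C_q^{k,\omega}(X)$ onto the trace space. ∎
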